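\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title{Viscous eigenmodes of internal and inertial waves\\ on neutral attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weakly damped oscillations of a stratified or rotating fluid of small viscosity $\nu$ in a planar container. In 2002, Rieutord, Valdettaro and Georgeot predicted by formal asymptotics that a neutrally stable closed ray carries a ladder of eigenmodes, of width $\nu^{1/4}$ and with damping rates proportional to $(n+\frac12)\nu^{1/2}$. We prove this law for smooth containers whose rays tend to finitely many closed rays. After rescaling, the viscous resolvent converges in operator norm to that of a complex harmonic oscillator with explicit coefficients. Hence every predicted eigenvalue exists, with the predicted multiplicity and profile, and there are no others at that scale. The prediction was made for stress-free walls. We show that no-slip walls shift the whole ladder by an explicit complex constant of the same order. For stress-free walls we also treat neutral rays of any finite order $p$, whose modes have width $\nu^{1/(p+2)}$ and damping rate of order $\nu^{p/(p+2)}$.
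\end{abstract}

\noindent\textbf{Key words.} internal waves, inertial waves, wave attractors, vanishing viscosity, non-self-adjoint spectral theory.

\smallskip
\noindent\textbf{MSC codes.} 35P20, 35B25, 76B55, 76U05, 47A10

\section{Introduction}
In a stably stratified or rotating fluid, the frequency of a wave determines its direction of travel but not its wavelength. A reflection from a sloping wall therefore changes the width of a beam, and repeated reflections focus the motion onto closed paths called wave attractors \cite{ML}. This mechanism is studied in connection with ocean mixing and with tidal dissipation in planets and stars \cite{Og}.

Without viscosity, time-harmonic motions solve a hyperbolic equation with Dirichlet data, whose behaviour is governed by the reflected characteristics \cite{John}. When an attractor is present, the response to periodic forcing becomes singular along it. This was proved for operators on closed surfaces in \cite{CS,DZ}, and for planar containers in \cite{DWZ}. Viscosity raises the order of the equation and restores a discrete set of modes. Computations show that many of these are thin shear layers along closed rays, and that their eigenvalues form intricate patterns \cite{RGV,RV}.

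One of these patterns was explained by Rieutord, Valdettaro and Georgeot \cite{RVG}. They considered a two-dimensional rotating fluid with stress-free walls, at a frequency where a closed ray neither focuses nor defocuses to first order. A formal shear-layer expansion led them to a Schr\"odinger equation with a quadratic potential, and so to modes of width $\nu^{1/4}$ with equally spaced damping rates of order $\nu^{1/2}$. The same law was later compared with computations in a spherical shell \cite{RV}.

Rigorous results on viscous eigenvalues concern hyperbolic ray dynamics. Galkowski and Zworski \cite{GZ} proved convergence to resonances for analytic operators on a torus. J\'ez\'equel and Wang \cite{JW} treated analytic planar containers under a Morse--Smale condition, and proved that the viscous problem is invertible near such a frequency, uniformly for small viscosity. Neutral rays are excluded in both works, and we know of no proof that the modes predicted in \cite{RVG} exist. Approximate solutions, however accurate, cannot supply one by themselves, because a non-self-adjoint operator may have very good quasimodes far from its spectrum \cite{Davies}.

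Here we prove the law by establishing norm convergence of the rescaled resolvent (Theorem~\ref{thm:main}). This gives the existence of the modes, their multiplicities and their Hermite profiles. It also shows that no other eigenvalue lies within a distance $O(\nu^{1/2})$ of the neutral frequency (Corollary~\ref{cor:law}). The container need not be analytic, convex or simply connected, and the diffusivity of the buoyancy may be any fixed multiple of the viscosity. We further determine the effect of no-slip walls, which enters at leading order, and the laws for more degenerate rays.

The main step is a compactness statement: a bounded solution of the rescaled resolvent equation carries all of its energy in a beam around the neutral rays. We obtain it by testing the equation against the solution transported along a vector field tangent to the wall. This is a quantitative form of the virial argument of Mourre theory \cite{Mourre}, which Colin de Verdi\`ere and Saint-Raymond \cite{CS} applied to hyperbolic attractors. Near a neutral ray we use a vector field that grows as $\nu\to0$ while its commutator with the wave operator stays bounded. Because the flow preserves the boundary conditions, we need no description of the boundary layer where rays touch the wall.

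Section~\ref{sec:model} states the model. Section~\ref{sec:rays} describes the rays and proves the compactness statement. In Section~\ref{sec:spectrum} we define the effective operator, prove the main result and compare it with the formal prediction. Section~\ref{sec:conclusion} lists what remains open. The appendices contain a boundary layer estimate and an explicit example.

We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $d$ for the distance to the boundary. All forms are bilinear, with complex conjugates written explicitly. Constants $C$ do not depend on $\nu$.

\section{The linearised viscous model}\label{sec:model}
Let $\Omega\subset\R^2$ be a bounded connected open set with smooth boundary. Consider a uniformly stratified Boussinesq fluid with unit buoyancy frequency and gravity along the $x_2$-axis. A small oscillation of complex frequency $\omega$, with stream function $\psi$ and buoyancy $-ib$, satisfies
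\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
(\omega-i\nu\Delta)\Delta\psi&=\partial_1b&&\text{in }\Omega,\\
(\omega-i\kappa\nu\Delta)b&=\partial_1\psi&&\text{in }\Omega,\\
\psi&=0&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
Here $\kappa\ge0$ is the fixed ratio of diffusivity to viscosity, and $-\operatorname{Im}\omega$ is the damping rate. For $\kappa=1$ the same system describes a homogeneous fluid rotating about the $x_1$-axis, with $b$ proportional to the velocity normal to the plane. If $\Omega$ has holes, the last condition includes the convention that there is no net flow between any two walls.

We allow two kinds of wall. At a \emph{no-slip} wall, $\partial_n\psi=0$ and $b=0$. At a \emph{stress-free} wall, the tangential stress and $\partial_nb$ vanish. The condition on $b$ is dropped when $\kappa=0$.

\paragraph{Operator formulation.}
The energy space is
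\[
\mathcal E=\{U=(\nabla\psi,b):\ \psi\in H^1_0(\Omega),\ b\in L^2(\Omega)\}\subset L^2(\Omega)^3 .
\]
Set $V=H^2_0(\Omega)$ for no-slip walls and $V=H^2(\Omega)\cap H^1_0(\Omega)$ for stress-free walls. Let $\mathcal V\subset\mathcal E$ consist of the $U$ with $\psi\in V$ and, if $\kappa>0$, with $b\in H^1_0(\Omega)$ or $b\in H^1(\Omega)$ respectively. For $U'=(\nabla\varphi,b')$, the dissipation form is
\[
\dd(U,U')=\int_\Omega 4\psi_{12}\varphi_{12}+(\psi_{11}-\psi_{22})(\varphi_{11}-\varphi_{22})+\kappa\nabla b\cdot\nabla b'\,dx .
\]
Korn's inequality gives
\begin{equation}\label{eq:korn}
\|\nabla^2\psi\|^2\le C\big(\dd(U,\overline U)+\|U\|^2\big).
\end{equation}
Thus $\dd$ is closed on $\mathcal V$ and defines a self-adjoint operator $\mathcal D\ge0$ in $\mathcal E$. Let $\A_0$ be the bounded self-adjoint operator with form $\int_\Omega(b\,\partial_1\varphi+\partial_1\psi\, b')\,dx$. Then \eqref{eq:system} is the eigenvalue problem for
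\[
\A_\nu=\A_0-i\nu\mathcal D .
\]
Its spectrum lies in the closed lower half-plane. We extend its resolvent by zero on the orthogonal complement of $\mathcal E$ in $L^2(\Omega)^3$.

\section{Ray formulation of the inviscid problem}\label{sec:rays}
\subsection{Rays and return maps}
Fix a frequency $\lambda\in(0,1)$. Put $\lambda'=\sqrt{1-\lambda^2}$ and
\[
s=\lambda x_1+\lambda'x_2,\qquad t=\lambda x_1-\lambda'x_2,\qquad
\Q(u,v)=\int_\Omega(u_sv_t+u_tv_s)\,ds\,dt .
\]
We have $ds\,dt=2\lambda\lambda'dx$ and $\lambda\lambda'\Q(u,v)=\int_\Omega(\partial_1u\,\partial_1v-\lambda^2\nabla u\cdot\nabla v)\,dx$. Completing the square gives
\begin{equation}\label{eq:square}
\int_\Omega(\A_0-\lambda)U\cdot U'\,dx=\lambda'\Q(\psi,\varphi)-\lambda\int_\Omega\rho\rho'\,dx,
\qquad \rho=b-\frac{\partial_1\psi}\lambda,\quad\rho'=b'-\frac{\partial_1\varphi}\lambda .
\end{equation}

An \emph{$s$-chord} is a connected component of the intersection of $\Omega$ with a line $s=\text{const}$, and $t$-chords are defined likewise. A boundary point is \emph{characteristic} if a line of either family is tangent to $\partial\Omega$ there. Every other boundary point is an end of exactly one chord of each family. A \emph{ray} is a sequence of chords of alternating families, joined at non-characteristic points.

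Near an oriented chord we use coordinates $(y,\zeta)$. Up to additive constants, they equal $\pm(s,t)$ for an $s$-chord and $\pm(t,s)$ for a $t$-chord. We choose them so that $y=0$ on the chord and $\zeta$ increases in the direction of travel. Note that $|\nabla y|=1$. At a point where chord $j-1$ arrives and chord $j$ leaves,
\begin{equation}\label{eq:signs}
\partial_{\zeta_{j-1}}d<0<\partial_{\zeta_j}d,\qquad
(\zeta_{j-1},\zeta_j)=\varepsilon_j\,(y_j,y_{j-1})+\text{const},\qquad\varepsilon_j=\pm1 .
\end{equation}
So the two partial derivatives of $d$ in the coordinates $(y_{j-1},y_j)$ have opposite signs. Along the wall, $y_j$ is therefore a function of $y_{j-1}$ with positive derivative.

A closed ray $\Gamma$ consists of an even number $m$ of distinct chords, its \emph{legs}. Leg $j$ starts at a point $P_j$ and has length $L_j$, with indices taken modulo $m$. Follow the ray that starts on the chord $y_1=y$, for $|y|<r$ with $r$ small. After $m$ reflections it returns to a chord $y_1=B(y)$, and we call $B$ the \emph{return map}. The closures of the $j$th chords of these rays fill a relatively open strip $S_j\subset\overline\Omega$. In $S_j$ the starting label is a function $y=T_j(y_j)$, and we set
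\[
k_j=T_j'(0)>0 .
\]
The ray is \emph{hyperbolic} if $B'(0)\neq1$. It is \emph{neutral of order $q\ge2$} if
\begin{equation}\label{eq:return}
B(y)=y+c\,y^q+O(y^{q+1}),\qquad c\ne0 .
\end{equation}

\begin{hypothesis}\label{hyp}
The rays at frequency $\lambda$ satisfy the following conditions.
\begin{enumerate}
\item The curvature of $\partial\Omega$ is nonzero at every characteristic point.
\item There are finitely many closed rays. Each is hyperbolic or neutral of finite order, and at least one is neutral. We denote the largest order by $p$.
\item Every chord that is not on a closed ray can be continued, in at least one direction, to an infinite ray that tends to a closed ray. This means that it contains chords of the strip $S_1$ of that closed ray with $|y_1|$ arbitrarily small.
\item The closed rays of order $p$ have winding number zero around each hole of $\Omega$.
\end{enumerate}
\end{hypothesis}

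This is a condition of Morse--Smale type, as in \cite{DWZ,JW}, except that neutral rays are allowed. Appendix~\ref{app:example} verifies it for an explicit domain for every $p$. We assume it from now on, and take $r$ so small that strips of the same family have disjoint closures.

For $h>0$ and $w\in L^2(\R)$, the beam of width $h$ and profile $w$ on leg $j$ is
\[
J_jw=(-1)^jh^{-1/2}k_j\,w(k_jy_j/h)\,\big(\nabla y_j,\ \partial_1y_j/\lambda\big)\,\mathbf 1_{S_j}\in L^2(\Omega)^3 .
\]
Here $\partial_1y_j/\lambda=\pm1$. These maps are uniformly bounded, and as $h\to0$,
\begin{equation}\label{eq:orth}
J_j^*J_j\to2L_jk_j,\qquad J_j^*J_{j'}\to0\qquad\text{strongly},
\end{equation}
where $j$ and $j'$ are distinct legs of the same or of different closed rays. Indeed, $J_j^*J_j$ is multiplication by $2k_j$ times the length of the chord $y_j=h\xi/k_j$ of $S_j$, or by zero if there is no such chord. For legs of different families and $w\in C_c^\infty(\R)$, the function $J_j^*J_{j'}w$ is $O(h)$ and is supported in $|\xi|\le C/h$.

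\subsection{Concentration of approximate solutions}
Write $\|\varphi\|_h=\|\nabla\varphi\|+h\|\nabla^2\varphi\|$. In this subsection $\psi=\psi^h\in V$, $0<h\le1$, is any family such that
\begin{equation}\label{eq:approx}
\|\psi\|_h\le C,\qquad |\Q(\psi,\varphi)|\le Ch^p\|\varphi\|_h\quad\text{for all }\varphi\in V .
\end{equation}

\begin{lemma}\label{lem:virial}
Let $X=X^s\partial_s+X^t\partial_t$ be a smooth real vector field on $\overline\Omega$, tangent to $\partial\Omega$. Put $\eta=\max_{0\le k\le2}h^{p-1+k}\|D^kX\|_\infty$. Then
\[
\Big|\int_\Omega\big(\partial_tX^s\,|\psi_s|^2+\partial_sX^t\,|\psi_t|^2\big)\,ds\,dt\Big|
\le C\big(1+\|\partial_tX^s\|_\infty+\|\partial_sX^t\|_\infty\big)\,\eta^{1/2},
\]
with $C$ independent of $X$ and $h$.
\end{lemma}

\begin{proof}
We may assume $0<\eta\le1$, as the bound is otherwise immediate. Let $u,v\in H^2(\Omega)$. The divergence of $(u_sv_t+u_tv_s)X$ integrates to zero, since $X$ is tangent. Hence
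\begin{equation}\label{eq:commutator}
\Q(Xu,v)+\Q(u,Xv)=2\int_\Omega\big(\partial_tX^s\,u_sv_s+\partial_sX^t\,u_tv_t\big)\,ds\,dt=:\Q_X(u,v).
\end{equation}
The derivatives $\partial_sX^s$ and $\partial_tX^t$ have cancelled.

Set $\tau_0=h^p\eta^{-1/2}$ and $\psi_\tau=\psi\circ e^{\tau X}$ for $|\tau|\le\tau_0$. The flow preserves $\Omega$, so $\psi_\tau\in V$. Since $\tau_0\|D^kX\|_\infty\le\eta^{1/2}h^{1-k}$, the flow and its inverse have first derivatives $O(1)$ and second derivatives $O(1/h)$. Thus $\|\psi_\tau\|_h\le C$. The map $\tau\mapsto\psi_\tau$ is $C^1$ with values in $H^1(\Omega)$, with derivative $X\psi_\tau$, and $\|\nabla(X\psi_\tau)\|\le C\eta h^{-p}$. Therefore
\begin{equation}\label{eq:close}
\|\nabla(\psi_\tau-\psi)\|\le C\eta^{1/2}.
\end{equation}
Differentiating $\Q(\psi_\tau,\overline{\psi_{\tau-\tau_0}})$ in $\tau$ and integrating, we get
\[
\frac1{\tau_0}\int_0^{\tau_0}\Q_X(\psi_\tau,\overline{\psi_{\tau-\tau_0}})\,d\tau
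=\frac{\Q(\psi_{\tau_0},\overline\psi)-\Q(\psi,\overline{\psi_{-\tau_0}})}{\tau_0}.
\]
By \eqref{eq:approx}, the right side is $O(h^p/\tau_0)=O(\eta^{1/2})$. By \eqref{eq:close}, the left side differs from $\Q_X(\psi,\overline\psi)$ by at most the stated bound.
\end{proof}

\begin{proposition}\label{prop:concentration}
Every sequence $h\to0$ has a subsequence along which
\begin{equation}\label{eq:beam}
\Big\|\big(\nabla\psi,\ \partial_1\psi/\lambda\big)-\sum_jJ_jw_j\Big\|\to0
\end{equation}
for some profiles $w_j\in H^1(\R)$. The sum runs over the legs of all closed rays of order $p$.
\end{proposition}

\begin{proof}
Along a subsequence, $|\psi_s|^2ds\,dt$ and $|\psi_t|^2ds\,dt$ converge weakly to finite measures $\mu_s$ and $\mu_t$ on $\overline\Omega$. We associate $\mu_s$ with the $s$-chords and $\mu_t$ with the $t$-chords. For every tangent field $X$ independent of $h$, Lemma~\ref{lem:virial} gives
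\begin{equation}\label{eq:measures}
\int\partial_tX^s\,d\mu_s+\int\partial_sX^t\,d\mu_t=0 .
\end{equation}

\smallskip
\emph{Step 1: closed rays.}
Fix a closed ray. Let $\theta_j$ be the smooth function on $S_j$ that grows linearly along each chord from $(j-1)/m$ to $j/m$. For a smooth real function $K$ supported close to $0$, put
\[
G=\frac{K\circ B}{B'}-K,\qquad
X=\sum_{j=1}^m\mathbf 1_{S_j}\,\frac{K(T_j)+\theta_j\,G(T_j)}{T_j'}\,\partial_{y_j}.
\]
Near $P_j$, $2\le j\le m$, the wall is the curve $T_j=T_{j-1}$, and $XT_j=XT_{j-1}$ on it. Near $P_1$ the wall is $y_1=B(T_m)$, and tangency is the identity $K\circ B=B'(K+G)$. So $X$ is tangent to $\partial\Omega$. The integrand of Lemma~\ref{lem:virial} equals
\begin{equation}\label{eq:integrand}
\sum_j\mathbf 1_{S_j}\,\frac{\partial_{\zeta_j}\theta_j}{T_j'}\,G(T_j)\,|\partial_{y_j}\psi|^2,
\end{equation}
where $\partial_{\zeta_j}\theta_j/T_j'$ lies between two positive constants.

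Suppose the ray is hyperbolic, and orient it so that $B'(0)<1$. Let $\chi\ge0$ be an even cutoff with small support, nonincreasing in $|y|$ and equal to $1$ near $0$. The choice $K=\chi$ gives $G\ge(1/B'-1)\chi\ge0$. By \eqref{eq:measures}, the measure associated with each leg vanishes near that leg.

Suppose the ray is neutral of order $q$. For $R\ge1$ with $Rh\le1$, set
\[
u=y^{q-1},\qquad \ell=(Rh)^{q-1},\qquad K_0=-\frac{u}{u^2+\ell^2},\qquad K=\chi K_0 .
\]
Then
\[
G=(\chi\circ B)\Big(\frac{K_0\circ B}{B'}-K_0\Big)+K_0\,(\chi\circ B-\chi).
\]
The last term is bounded uniformly in $\ell$, because it vanishes near $0$. It has the sign of $c$ wherever it is nonzero, because $|B(y)|-|y|$ has the sign of $cu$. For the first term we use
\[
B=y\big(1+cu+O(yu)\big),\qquad \frac1{B'}=1-qcu+O(yu),\qquad |(y\partial_y)^kK_0|\le C|K_0|\quad(k\le2).
\]
These give
\[
\frac{K_0\circ B}{B'}-K_0=cu\,(yK_0'-qK_0)+O\Big(\frac{|y|u^2}{u^2+\ell^2}\Big),
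\qquad
u\,(yK_0'-qK_0)=\frac{u^2\big(\ell^2+(2q-1)u^2\big)}{(u^2+\ell^2)^2}.
\]
If the support of $\chi$ is small enough, independently of $\ell$, it follows that
\[
\frac{\chi\circ B}2\,\frac{u^2}{u^2+\ell^2}\le\frac Gc\le C .
\]
Moreover $\|D^kX\|_\infty\le C(Rh)^{1-q-k}$, so $\eta\le Ch^{p-q}/R$. Lemma~\ref{lem:virial} and \eqref{eq:integrand} now yield, for some fixed $r_0>0$ and with $C$ independent of $R$,
\begin{equation}\label{eq:tail}
\int_{S_j\cap\{|T_j|<r_0\}}\frac{T_j^{2q-2}}{T_j^{2q-2}+(Rh)^{2q-2}}\,|\partial_{y_j}\psi|^2\,dx\le C\Big(\frac{h^{p-q}}R\Big)^{1/2}.
\end{equation}
Let $h\to0$ and then $R\to\infty$. The measure associated with leg $j$ vanishes on $S_j\cap\{0<|T_j|<r_0\}$.

\smallskip
\emph{Step 2: the other chords.}
Call a chord \emph{empty} if it does not meet the support of its associated measure. Fields with compact support in $\Omega$ show that $\partial_t\mu_s=\partial_s\mu_t=0$ in $\Omega$. So a chord is empty as soon as one of its points lies outside the support.

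Let chord $1$ arrive at a non-characteristic point $P$, let chord $2$ leave it, and suppose that chord $2$ is empty. Write the wall near $P$ as $y_1=T_2(y_2)$. In a neighbourhood of $P$ define the tangent field
\[
X=f_1(d)\,\chi(y_1)\,\partial_{y_1}+f_2(d)\,\frac{\chi(T_2)}{T_2'}\,\partial_{y_2}.
\]
Here $f_1,f_2$ have small support, $f_1(0)=f_2(0)=1$, $f_1$ is nonincreasing, and $f_1'(0)<0<f_2'(0)$. By \eqref{eq:signs}, both integrands in \eqref{eq:measures} are positive near $P$. The one belonging to chord $1$ is nonnegative everywhere. The other is negative only near a compact part of chord $2$, and that region has no mass once the support of $\chi$ is small. Hence $P$ lies outside the supports of both measures, and chord $1$ is empty.

By Step 1 and condition 3 of Hypothesis~\ref{hyp}, every chord other than a leg of a neutral ray is therefore empty. The support of each measure is contained in the closures of the neutral legs of its family, together with the characteristic points.

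\smallskip
\emph{Step 3: characteristic points.}
By condition 1 these points are isolated, so near such a point $P$ both measures are multiples of $\delta_P$. Exchanging $s$ and $t$ if necessary, write the wall as $s=f(t)$, with $f''\neq0$ at $P$. Apply \eqref{eq:measures} to the tangent fields $f'(t)\partial_s+\partial_t$ and $(s-f(t))\partial_t$, each multiplied by a cutoff equal to $1$ near $P$. We obtain $\mu_s(\{P\})=\mu_t(\{P\})=0$.

Consequently $\psi_s\to0$ in $L^2$ outside any neighbourhood of the closures of the neutral $s$-legs, and similarly for $\psi_t$.

\smallskip
\emph{Step 4: the profiles.}
On a neutral strip $S_j$, let $v_j(y_j)$ be the mean of $\partial_{y_j}\psi$ over a fixed interval of values of $\zeta_j$ in the middle of the leg. Then $\|v_j\|+h\|v_j'\|\le C$. We claim that
\begin{equation}\label{eq:constant}
\|\partial_{y_j}\psi-v_j\|_{L^2(S_j)}\to0 .
\end{equation}
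Let $\tilde\psi$ be a mollification of $\psi$ at scale $\epsilon=h^{4/3}$, defined on $\Omega_\epsilon=\{d>\epsilon\}$. Using mollified test functions in \eqref{eq:approx}, we find
\[
\|\partial_s\partial_t\tilde\psi\|_{L^2(\Omega_\epsilon)}\le Ch^p(\epsilon^{-1}+h\epsilon^{-2})\le Ch^{1/3},
\qquad
\|\nabla(\tilde\psi-\psi)\|_{L^2(\Omega_\epsilon)}\le C\epsilon/h=Ch^{1/3}.
\]
For small $h$, each chord of $S_j$ meets $\Omega_\epsilon$ in an interval. Poincar\'e's inequality on these intervals proves \eqref{eq:constant} on $S_j\cap\Omega_\epsilon$. On $S_j\setminus\Omega_\epsilon$ the integral of $|v_j|^2$ is $O(\epsilon)$. By the trace inequality, the integral of $|\nabla\psi|^2$ there is at most $C\epsilon\|\nabla\psi\|\,\|\nabla\psi\|_{H^1}\le Ch^{1/3}$. This proves the claim.

The functions $\xi\mapsto(-1)^jh^{1/2}k_j^{-1}v_j(h\xi/k_j)$ are bounded in $H^1$ on intervals exhausting $\R$. By \eqref{eq:tail}, \eqref{eq:constant} and Step 3, the upper limit of their mass on $|\xi|>2R$ is $O(R^{-1/2})$. So, extended by zero, they converge in $L^2(\R)$ along a subsequence to some $w_j\in H^1(\R)$. If $q<p$, then \eqref{eq:tail} with $R=1$ forces $w_j=0$. Since $\nabla\psi=\psi_s\nabla s+\psi_t\nabla t$, we obtain \eqref{eq:beam}.
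\end{proof}

\section{The viscous spectrum}\label{sec:spectrum}
\subsection{Review: complex oscillators}\label{sec:review}
Let $a>0$, $\gamma\in\R\setminus\{0\}$, and let $p\ge2$ be an integer. We use two known facts about the operator $-a\partial_\xi^2+i\gamma\xi^p$ in $L^2(\R)$.
\begin{enumerate}
\item Its closure from $C_c^\infty(\R)$ is maximal accretive and has compact resolvent; see \cite{AH,Helffer}.
\item For $p=2$, its spectrum consists of the algebraically simple eigenvalues $(2n+1)\sqrt{ia\gamma}$, $n\ge0$. The eigenfunctions are the Hermite functions evaluated at $(i\gamma/a)^{1/4}\xi$; see \cite{Davies}.
\end{enumerate}
Principal branches of roots are used throughout.

\subsection{Definition of the effective operator}
Let $\Gamma$ be a closed ray of order $p$, and let $n_j$ be the inward unit normal at $P_j$. Since $B'(0)=1$, the functions $k_jy_j$ and $k_{j-1}y_{j-1}$ have the same derivative along the wall at $P_j$, for every $j$. We may thus define real numbers $g_j$ and $\alpha_j$ by
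\[
k_j\nabla y_j-k_{j-1}\nabla y_{j-1}=g_jn_j,\qquad \alpha_j=(n_j)_1/\lambda .
\]
Apply the first identity to $\partial_{\zeta_j}$, and note that $\alpha_j^2-1=4\lambda'^2\,\partial_sd\,\partial_td$ at $P_j$. Then \eqref{eq:signs} gives
\begin{equation}\label{eq:gsign}
\sgn g_j=\sgn(\alpha_j^2-1)=-\varepsilon_j .
\end{equation}

A no-slip wall carries an oscillatory boundary layer of the classical kind \cite{Greenspan}. At $P_j$ its profile $Z=(Z_1,Z_2)$ is the exponentially decaying solution on $[0,\infty)$ of
\begin{equation}\label{eq:layerode}
\mathsf MZ+i\mathsf NZ''=0,\quad Z(0)=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\mathsf M=\lambda\begin{pmatrix}\alpha_j^2-1&0\\0&-1\end{pmatrix},\quad
\mathsf N=\begin{pmatrix}1+\kappa\alpha_j^2&\kappa\alpha_j\\ \kappa\alpha_j&\kappa\end{pmatrix}.
\end{equation}
If $\kappa>0$, then $\mathsf N$ is positive definite, so $\mathsf N^{-1}\mathsf M$ is diagonalisable with nonzero real eigenvalues and $Z(\tau)=\exp\big(-\tau(i\mathsf N^{-1}\mathsf M)^{1/2}\big)Z(0)$. If $\kappa=0$, then $Z_2=0$ and $Z_1$ is a single exponential. We put
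\[
\delta_j=\int_0^\infty Z_1\,d\tau\quad\text{for no-slip walls},\qquad \delta_j=0\quad\text{for stress-free walls}.
\]
In the two principal no-slip cases this gives
\[
\delta_j=\big(i\lambda(\alpha_j^2-1)\big)^{-1/2}\quad(\kappa=0),\qquad
\delta_j=\sum_\pm\frac{1\pm\alpha_j}2\big(i\lambda(\pm\alpha_j-1)\big)^{-1/2}\quad(\kappa=1).
\]

\begin{definition}[Effective operator]
With $c$ as in \eqref{eq:return}, set
\[
E=\sum_{j=1}^mL_jk_j,\qquad
a=\frac{1+\kappa}{2E}\sum_{j=1}^mL_jk_j^3,\qquad
\gamma=\frac{\lambda'c}E,\qquad
\beta=\frac{\lambda'}E\sum_{j=1}^mg_j\delta_j ,
\]
and
\[
\HH_\Gamma=ia\,\partial_\xi^2+\gamma\xi^p+\beta,\qquad J_\Gamma=(2E)^{-1/2}\sum_{j=1}^mJ_j .
\]
We let $\HH=\bigoplus_\Gamma\HH_\Gamma$ and $J(w_\Gamma)_\Gamma=\sum_\Gamma J_\Gamma w_\Gamma$, where $\Gamma$ runs over the closed rays of order $p$.
\end{definition}

By \eqref{eq:orth}, $J^*J\to I$ strongly as $h\to0$. For no-slip walls, multiply \eqref{eq:layerode} by $\overline{Z-Z(0)}$ and integrate. The imaginary part reads
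\[
\lambda(\alpha_j^2-1)\operatorname{Im}\delta_j=-\int_0^\infty\mathsf NZ'\cdot\overline{Z'}\,d\tau<0,
\]
so $\operatorname{Im}\beta<0$ by \eqref{eq:gsign}. For either kind of wall, $\HH-i$ therefore has a compact inverse.

\subsection{Main result}
\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. Let the walls be stress-free, or let them be no-slip and $p=2$. Put $h=\nu^{1/(p+2)}$.
\begin{enumerate}
\item Let $\mathcal K\subset\mathbb C\setminus\sigma(\HH)$ be compact. For small $\nu$, the set $\lambda+h^p\mathcal K$ does not meet the spectrum of $\A_\nu$, and
\[
\sup_{z\in\mathcal K}\big\|h^p(\A_\nu-\lambda-h^pz)^{-1}-J(\HH-z)^{-1}J^*\big\|\to0\qquad\text{as }\nu\to0 .
\]
\item Let $D\subset\mathbb C$ be a disc whose boundary avoids $\sigma(\HH)$. For small $\nu$, the spectrum of $\A_\nu$ in $\lambda+h^pD$ consists of eigenvalues, and their total algebraic multiplicity equals that of the eigenvalues of $\HH$ in $D$.
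\end{enumerate}
\end{theorem}

\begin{proof}
We begin with $z=i$. Take a sequence $\nu\to0$ and data $F=F_\nu$ with $\|F\|\le1$, and let
\[
U=(\nabla\psi,b)=h^p(\A_\nu-\lambda-ih^p)^{-1}F .
\]
We may assume that $J^*F$ converges weakly to some $f=(f_\Gamma)_\Gamma$. Then $(\HH-i)^{-1}J^*F$ converges strongly. So it suffices to prove, along a further subsequence, that
\begin{equation}\label{eq:goal}
\|U-J(\HH-i)^{-1}f\|\to0 .
\end{equation}

\smallskip
\emph{Step 1: compactness.}
By \eqref{eq:square}, for every $U'=(\nabla\varphi,b')\in\mathcal V$,
\begin{equation}\label{eq:weak}
\lambda'\Q(\psi,\varphi)-\lambda\int_\Omega\rho\rho'\,dx-ih^{p+2}\dd(U,U')=h^p\int_\Omega(iU+F)\cdot U'\,dx .
\end{equation}
The imaginary part for $U'=\overline U$ gives $\|U\|^2+h^2\dd(U,\overline U)\le1$. Hence $\|\psi\|_h\le C$ by \eqref{eq:korn}. For any $\varphi\in V$, the field $U'=(\nabla\varphi,\partial_1\varphi/\lambda)$ belongs to $\mathcal V$ and has $\rho'=0$. This proves \eqref{eq:approx}. The field $U'=(0,\overline\rho)$ also belongs to $\mathcal V$, and it gives $\|\rho\|^2\le Ch^p$. By Proposition~\ref{prop:concentration}, along a subsequence,
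\begin{equation}\label{eq:Ubeam}
U=\sum_jJ_jw_j+o(1)\quad\text{in }L^2(\Omega)^3,\qquad w_j\in H^1(\R).
\end{equation}

\smallskip
\emph{Step 2: test fields.}
Fix a closed ray $\Gamma$ of order $p$. On its strips define the phases
\[
Y_j=T_j\quad(j<m),\qquad Y_m=T_m+\theta(\zeta_m)\big(B(T_m)-T_m\big),
\]
where $\theta$ rises smoothly from $0$ to $1$ in the middle of the last leg. Then $Y_j=k_jy_j+O(y_j^2)$, and $Y_j=Y_{j-1}$ on the wall near $P_j$ for every $j$, including $j=1$.

Let $\iota\in\{0,1\}$, and let $e_1,\dots,e_m$ be any complex numbers with
\begin{equation}\label{eq:sum}
\sum_je_j=\iota\sum_jg_j\delta_j .
\end{equation}
We can then choose smooth functions $\vartheta_j(\zeta_j)$, varying only in the middle of the legs, such that
\[
\int\vartheta_j'\,d\zeta_j=e_j,\qquad \vartheta_j-\vartheta_{j-1}=-\iota g_j\delta_j\quad\text{near }P_j .
\]
For $\phi\in C_c^\infty(\R)$ with primitive $\Phi$, put
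\[
\varphi_j=(-1)^jh^{1/2}\Big(\iota\,\Phi(Y_j/h)+h^{p-1}\vartheta_j\,\phi(Y_j/h)\Big)\quad\text{on }S_j .
\]
The differential of $\varphi_j$ is supported in $|y_j|\le Ch$. It extends by zero to a smooth closed one-form on $\overline\Omega$.

The sum of the differentials of the terms containing $\Phi$ has no tangential component on $\partial\Omega$. It therefore has a primitive that is constant on each component of $\partial\Omega$. The orientation of $(y_j,\zeta_j)$ alternates with $j$, so this primitive changes by the same amount whenever a leg is crossed from right to left. Outside the beams it is thus a multiple of the winding number of $\Gamma$, plus a constant. By condition 4 of Hypothesis~\ref{hyp}, we may take it to vanish on $\partial\Omega$. Adding the terms containing $\vartheta_j$, extended by zero, we obtain a function $\varphi\in C^\infty(\overline\Omega)$ with $\nabla\varphi=\sum_j\mathbf 1_{S_j}\nabla\varphi_j$.

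Let $U^0=(\nabla\varphi,\partial_1\varphi/\lambda)$. With errors measured in $L^2$,
\begin{equation}\label{eq:U0}
U^0=\iota\sum_jJ_j\phi+O(h),\qquad h\nabla U^0=\iota\sum_jk_j\nabla y_j\otimes J_j\phi'+O(h).
\end{equation}
For stress-free walls the $\vartheta_j$ have no jumps, so $\varphi\in V$ and $U^0\in\mathcal V$. For no-slip walls, Lemma~\ref{lem:layer} provides a correction $U^1$ such that $U^0+U^1\in\mathcal V$, and $U^1$ contributes $O(h^3)$ to each side of \eqref{eq:weak}. In both cases,
\begin{equation}\label{eq:tested}
\lambda'h^{-p}\Q(\psi,\varphi)-ih^2\dd(U,U^0)=\int_\Omega(iU+F)\cdot U^0\,dx+o(1).
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.}
Since $\psi\in H^1_0(\Omega)$ and each of the one-forms above is closed, integration by parts gives
\[
\Q(\psi,\varphi)=2\sum_j\int_{S_j}\partial_{y_j}\psi\;\partial_{\zeta_j}\varphi_j\,dy_j\,d\zeta_j .
\]
With $\xi=k_jy_j/h$, expansion \eqref{eq:return} yields, uniformly on $|y_j|\le Ch$,
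\[
\partial_{\zeta_j}\varphi_j=(-1)^jh^{p-1/2}\Big(\phi(\xi)\big(\iota c\,\xi^p\,\theta'\,\mathbf 1_{j=m}+\vartheta_j'\big)+O(h)\Big).
\]
This function has norm $O(h^p)$. By \eqref{eq:Ubeam}, $\partial_{y_j}\psi=(-1)^jh^{-1/2}k_jw_j(\xi)+o(1)$ in $L^2(S_j)$. Therefore
\begin{equation}\label{eq:Qlimit}
h^{-p}\Q(\psi,\varphi)\to2\iota c\int\xi^pw_m\phi\,d\xi+2\sum_je_j\int w_j\phi\,d\xi .
\end{equation}

Take first $\iota=0$. By \eqref{eq:U0}, the other terms of \eqref{eq:tested} tend to zero. So $\sum_je_jw_j=0$ whenever $\sum_je_j=0$, which means that all legs of $\Gamma$ carry the same profile $w$.

Now take $\iota=1$. In the viscous term, $h\nabla U$ is bounded in $L^2$ in all components that occur in $\dd$. Multiply the $j$th term in the second formula of \eqref{eq:U0} by a cutoff in $\zeta_j$ that vanishes near the ends of the leg. The resulting error is uniformly small if the cutoff equals $1$ on most of the leg. We then integrate by parts and use \eqref{eq:Ubeam}; different legs do not interact in the limit, as in \eqref{eq:orth}. For a unit vector $(\mathsf n_1,\mathsf n_2)$ we have $4\mathsf n_1^2\mathsf n_2^2+(\mathsf n_1^2-\mathsf n_2^2)^2=1$. Removing the cutoff after the limit, we obtain
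\[
h^2\dd(U,U^0)\to-(1+\kappa)\sum_jL_jk_j^3\int w\phi''\,d\xi=-2Ea\int w\phi''\,d\xi .
\]
The right side of \eqref{eq:tested} tends to $\int(2Eiw+\sqrt{2E}f_\Gamma)\phi\,d\xi$. Combining these limits with \eqref{eq:sum} and \eqref{eq:Qlimit},
\[
\int\sqrt{2E}\,w\,(\HH_\Gamma-i)\phi\,d\xi=\int f_\Gamma\,\phi\,d\xi\qquad\text{for all }\phi\in C_c^\infty(\R).
\]
The function $(\HH_\Gamma-i)^{-1}f_\Gamma$ satisfies the same identity in place of $\sqrt{2E}\,w$. By Section~\ref{sec:review}, $(\HH_\Gamma-i)C_c^\infty(\R)$ is dense in $L^2(\R)$, so the two functions coincide. This holds for each $\Gamma$, and \eqref{eq:Ubeam} becomes \eqref{eq:goal}.

\smallskip
\emph{Step 4: other values of $z$.}
Put $R_\nu=h^p(\A_\nu-\lambda-ih^p)^{-1}$, $R_0=(\HH-i)^{-1}$ and $z'=z-i$. As $R_0$ is compact and the self-adjoint operators $J^*J$ tend strongly to $I$, we have $R_0J^*J\to R_0$ in norm. For $z\in\mathcal K$, the operator $I-z'R_0$ is invertible. Hence
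\[
(I-z'JR_0J^*)^{-1}=I+z'J(I-z'R_0J^*J)^{-1}R_0J^*
\]
exists and is uniformly bounded for small $\nu$. We have proved $\|R_\nu-JR_0J^*\|\to0$, so the same holds for $(I-z'R_\nu)^{-1}$. By the resolvent identity, uniformly on $\mathcal K$,
\[
h^p(\A_\nu-\lambda-h^pz)^{-1}=R_\nu(I-z'R_\nu)^{-1}=J(I-z'R_0)^{-1}R_0J^*+o(1).
\]
This is the first assertion.

Integrating it over $\partial D$ shows that the Riesz projections satisfy
\begin{equation}\label{eq:riesz}
\|\Pi_\nu-J\Pi_0J^*\|\to0 .
\end{equation}
For $w$ in the finite-dimensional range of $\Pi_0$, we get $\Pi_\nu Jw=Jw+o(\|w\|)$. For $U$ in the range of $\Pi_\nu$, we get $U=J\Pi_0J^*U+o(\|U\|)$. Thus $\Pi_\nu J$ and $\Pi_0J^*$ map each range injectively into the other when $\nu$ is small. The ranks are equal, which is the second assertion.
\end{proof}

\begin{corollary}[The Rieutord--Valdettaro--Georgeot law]\label{cor:law}
Assume Hypothesis~\ref{hyp} with $p=2$, and allow either kind of wall. For each neutral ray $\Gamma$ and each $n\ge0$, problem \eqref{eq:system} has an eigenvalue
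\begin{equation}\label{eq:law}
\omega_{\Gamma,n}=\lambda+\nu^{1/2}\Big[\beta+\big(n+\tfrac12\big)(\sgn\gamma-i)\sqrt{2a|\gamma|}\Big]+o(\nu^{1/2})\qquad\text{as }\nu\to0 .
\end{equation}
Counted with algebraic multiplicity, these account for the whole spectrum within any fixed multiple of $\nu^{1/2}$ from $\lambda$. If the number in brackets arises from only one pair $(\Gamma,n)$, the eigenvalue is simple. Its eigenmode can then be normalised to equal $J_\Gamma w_n+o(1)$ in the energy norm, where $w_n$ is the $n$th Hermite function evaluated at $(i\gamma/a)^{1/4}\xi$ and $h=\nu^{1/4}$.
\end{corollary}

\begin{proof}
We have $\HH_\Gamma=\beta-i(-a\partial_\xi^2+i\gamma\xi^2)$ and $-i\sqrt{ia\gamma}=(\sgn\gamma-i)\sqrt{a|\gamma|/2}$. Apply Section~\ref{sec:review}, Theorem~\ref{thm:main} and \eqref{eq:riesz}.
\end{proof}

\subsection{Comparison with the formal asymptotics}
\paragraph{Stress-free walls.}
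Here $\beta=0$. To leading order, the frequency shift and the damping rate in \eqref{eq:law} have the same size, proportional to $(n+\frac12)\nu^{1/2}$. For $\kappa=1$ these are the scalings, the quantisation and the profiles found formally in \cite{RVG}.

\paragraph{No-slip walls.}
The boundary layer has thickness $\nu^{1/2}$, which is much smaller than the width of the beam. It nevertheless acts at leading order, because the return map moves a ray of the beam by only $cy^2=O(\nu^{1/2})$ per circuit. Its effect is to add the same damping $-\nu^{1/2}\operatorname{Im}\beta>0$ and the same frequency shift to every mode. The spacing and the profiles do not change.

\paragraph{Rays of higher order.}
For stress-free walls and $p>2$, Theorem~\ref{thm:main} gives wider and less damped modes, with width $\nu^{1/(p+2)}$ and eigenvalues at the scale $\nu^{p/(p+2)}$. When $p=3$, $i\HH_\Gamma$ is the imaginary cubic oscillator, whose eigenvalues are real and positive \cite{Shin}. The damping rates are then of order $\nu^{3/5}$, while the frequency shifts are $o(\nu^{3/5})$.

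\section{Concluding remarks}\label{sec:conclusion}
Near a neutral frequency, the weakly damped spectrum of a planar container is that of an ordinary differential operator. Its coefficients depend only on the lengths of the legs of the neutral rays, the slopes of the wall at their vertices, and the first nonlinear term of the return map.

Several cases are not covered. Hypothesis~\ref{hyp} excludes rays that join two characteristic points, and we have not treated no-slip walls when $p>2$. The proof gives no rate for the error in \eqref{eq:law}. Finally, the result is two-dimensional. The axisymmetric problem in a spherical shell, studied numerically in \cite{RV}, contains curvature terms and the rotation axis, and it requires a separate analysis.

\appendix
\section{The boundary layer at a reflection}\label{app:layer}
\begin{lemma}\label{lem:layer}
Let the walls be no-slip and $p=2$. Let $U$ and $U^0$ be as in the proof of Theorem~\ref{thm:main}. There is a smooth field $U^1=(\nabla\varphi^1,\rho^1+\partial_1\varphi^1/\lambda)$ such that $U^0+U^1\in\mathcal V$, $\|U^1\|=O(h)$, and
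\begin{equation}\label{eq:layerclaim}
\lambda'\Q(\psi,\varphi^1)-\lambda\int_\Omega\rho\rho^1\,dx-ih^4\dd(U,U^1)=O(h^3).
\end{equation}
\end{lemma}

\begin{proof}
Near $\partial\Omega$, the function $\varphi$ vanishes except close to the points $P_j$. We construct the correction near each of them and add the results. Fix $j$, and use as coordinates $d$ and the arclength $\sigma$ along the wall, measured from $P_j$.

Call a function of $\sigma$ an \emph{amplitude} if it is supported in $|\sigma|\le Ch$ and its $k$th derivative is $O(h^{-1/2-k})$ for every $k$. The definitions of $g_j$ and $\vartheta_j$ show that, on the wall,
\[
\varphi=-h^2\delta_jA,\qquad\partial_d\varphi=A+hA_1,\qquad A=\iota(-1)^jg_jh^{-1/2}\phi(Y_j/h),
\]
where $A$ and $A_1$ are amplitudes. With $\tau=d/h^2$ and $Z$ from \eqref{eq:layerode}, set
\[
\varphi^1=h^2A\int_\tau^\infty Z_1-h^3A_1\,\tau e^{-\tau},\qquad\rho^1=-AZ_2(\tau).
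\]
We multiply both by a fixed cutoff in $d$, equal to $1$ near $0$; this causes only exponentially small errors below. On the wall, $\varphi+\varphi^1$, its normal derivative and $\rho^1$ all vanish. Hence $U^0+U^1\in\mathcal V$. If $\kappa=0$, then $\rho^1=0$ and $\rho$ does not occur in \eqref{eq:layerclaim}, so all statements about $\rho$ below may be ignored.

Call $\ell(\sigma,d)$ a \emph{layer function} if it is supported in $|\sigma|\le Ch$ and, for some $c_0>0$,
\[
|\partial_\sigma^k\partial_d^l\ell|\le C_{kl}\,h^{-1/2-k-2l}e^{-c_0\tau}\qquad\text{for all }k,l .
\]
Such a function satisfies $\|d^l\ell\|=O(h^{1+2l})$. Writing $\ell$ for various layer functions, and using $\nabla d=n_j+O(\sigma)$, we have
\begin{equation}\label{eq:layerexp}
\begin{gathered}
\nabla\varphi^1=-AZ_1n_j+h\ell,\qquad
h^2\nabla^2\varphi^1=-AZ_1'\,n_j\otimes n_j+h\ell,\\
h^2\nabla\rho^1=-AZ_2'\,n_j+h\ell .
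\end{gathered}
\end{equation}
In particular $\|U^1\|=O(h)$.

Since $\psi\in H^2_0(\Omega)$ and $\rho\in H^1_0(\Omega)$, the energy bound and Hardy's inequality give
\[
\|\nabla^2\psi\|+\|d^{-1}\nabla\psi\|+\|d^{-2}\psi\|+\|\nabla\rho\|+\|d^{-1}\rho\|\le C/h .
\]
So the integral of a layer function against a derivative of $\psi$ of order $k\le2$ is $O(h^{4-2k})$. The same holds for $\rho$, counted as a first derivative of $\psi$. If one of the derivatives is $\partial_\sigma$, we move it onto the layer function, and the bound improves to $O(h^{5-2k})$.

It follows that each term of \eqref{eq:layerclaim} is $O(h^2)$. It also follows that we make an error of only $O(h^3)$ by dropping the remainders in \eqref{eq:layerexp}, freezing the coefficients and the Jacobian at $P_j$, and keeping only the highest normal derivatives of $\psi$ and $\rho$ in each term. With $W=(\partial_d\psi,\rho)$, what remains is
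\[
-\int A(\sigma)\int_0^\infty\Big(W\cdot\mathsf MZ-i\,\partial_\tau W\cdot\mathsf NZ'\Big)\,h^2d\tau\,d\sigma .
\]
Since $W=0$ on the wall, integration by parts turns the inner integrand into $W\cdot(\mathsf MZ+i\mathsf NZ'')$. This vanishes by \eqref{eq:layerode}.
\end{proof}

\section{Computations for a deformed disc}\label{app:example}
Let $\lambda=2^{-1/2}$, so that $(s,t)$ are orthonormal coordinates. For an integer $p\ge2$ and small $\epsilon>0$, let $\Omega$ be bounded by the curve
\[
s=\cos\theta,\qquad t=\sin\Psi(\theta),\qquad\Psi(\theta)=\theta+\epsilon\cos^p2\theta .
\]
This curve has positive curvature, so conditions 1 and 4 of Hypothesis~\ref{hyp} hold.

\paragraph{The rays.}
An $s$-chord joins $\theta$ to $-\theta$, and a $t$-chord joins $\theta$ to $\Psi^{-1}(\pi-\Psi(\theta))$. The composition of these two involutions is
\[
\theta\mapsto\pi+f(\theta),\qquad f(\theta)=\Psi^{-1}(\theta-\epsilon\cos^p2\theta).
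\]
The map $f$ is increasing and commutes with translation by $\pi$. Its fixed points are the zeros of $\cos2\theta$, and each of its orbits converges to a fixed point in both directions. The only closed ray is therefore the square with vertices $\theta=\frac\pi4+j\frac\pi2$. A ray ending at characteristic points in both directions would make these points periodic for the composition, which they are not. This proves condition 3.

The square has $L_j=\sqrt2$ and $k_j=1$. Near its vertices,
\[
f(\theta)=\theta-2\epsilon\cos^p2\theta+O(|\cos2\theta|^{p+1}).
\]
Start from $\theta=\pi/4$ along the $s$-chord, so that $y_1=(\theta-\pi/4)/\sqrt2$ to first order. The return map is conjugate to $f\circ f$. Hence the square is neutral of order $p$, which is condition 2, and
\[
c=(-2\sqrt2)^{p+1}\epsilon,\qquad E=4\sqrt2,\qquad a=\frac{1+\kappa}2,\qquad\gamma=\frac c8 .
\]

\paragraph{The eigenvalues for $p=2$.}
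Here $\gamma=-2\sqrt2\,\epsilon$. For a rotating fluid ($\kappa=1$) with stress-free walls, Corollary~\ref{cor:law} gives, for fixed $\epsilon$ and $n$,
\[
\omega_n=2^{-1/2}-2^{5/4}(1+i)\big(n+\tfrac12\big)\sqrt{\epsilon\nu}+o(\nu^{1/2}).
\]
For a stratified fluid with $\kappa=0$ and no-slip walls, each of the two values $\alpha_j^2-1=\pm1$ occurs at two vertices. There $g_j=\pm\sqrt2$ and $\delta_j=2^{1/4}e^{\mp i\pi/4}$. Thus $\beta=-2^{-3/4}i$, and
\[
\omega_n=2^{-1/2}-\nu^{1/2}\Big[2^{-3/4}i+2^{3/4}(1+i)\big(n+\tfrac12\big)\sqrt\epsilon\Big]+o(\nu^{1/2}).
\]

\end{document}
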